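# Singularity of the Free Energy of Quantum Lattice Systems at First Order Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add an arbitrary small quantum interaction to a classical lattice model with two ground states satisfying the Peierls condition. At the first order transition the $k$-th derivative of the free energy grows like $k!^{d/(d-1)}$ along a subsequence, so there is no analytic continuation in the field. For $d=2$ this holds at every low temperature. For $d\ge3$ it holds at every low temperature outside a set of zero capacity, which is empty when there is no sign problem. In the plane we also give a criterion that involves no small parameter.

## 1. Introduction

Consider a quantum spin system on $\mathbb Z^d$, $d\ge2$, with a finite-dimensional space at each site and Hamiltonian
$$\mathcal H=\mathcal H_0+\mu\mathcal H_1+\lambda\mathcal T .$$
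The three interactions are self-adjoint, periodic and of finite range. $\mathcal H_0$ and $\mathcal H_1$ are diagonal in a product basis labelled by spin configurations. $\mathcal H_0$ has two periodic ground states $\psi_1,\psi_2$ and satisfies the Peierls condition, and $\mathcal H_1$ gives them different energy densities. Nothing more is asked of $\mathcal T$. We call $\lambda\mathcal T$ *stoquastic* if its local terms have non-positive off-diagonal entries. Let $f(\mu,\beta)$ be the free energy.

**Theorem 1.1.** *There are $\beta_0,\lambda_0,c>0$ and an open interval $U_0\ni0$ with the following property. For every real $|\lambda|\le\lambda_0$ there are an analytic function $\mu^*:[\beta_0,\infty)\to U_0$ and a set $E\subset[\beta_0,\infty)$ of zero logarithmic capacity such that:*

1. *For every $\beta\ge\beta_0$ there is a first order transition at $\mu^*(\beta)$. The free energy is analytic in $\mu$ on $U_0\setminus\{\mu^*(\beta)\}$, and its $\mu$-derivatives have one-sided limits $f^{(k)}_\pm$ at $\mu^*(\beta)$.*
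2. *For $\beta\notin E$ and for both signs,*
$$0<\limsup_{k\to\infty}\Big(|f_\pm^{(k)}|\big/k!^{\frac d{d-1}}\Big)^{1/k}<\infty. \tag{1.1}$$
*Hence $f$ has no analytic continuation in $\mu$ through $\mu^*(\beta)$ from either side.*
3. *$E$ is empty if $d=2$, or if $\lambda\mathcal T$ is stoquastic. In all cases $E$ contains no $\beta\le c\log(1/|\lambda|)$.*
4. *As a function of $(\mu,\beta)$, $f$ has no analytic continuation through any point of the coexistence line.*

A set of zero capacity has Hausdorff dimension zero. We do not know whether $E$ is always empty when $d\ge3$.

The singularity was predicted by the droplet model [F]. Isakov proved it for the Ising model [I1] and, under further hypotheses, for two-phase models [I2]. Friedli and Pfister [FP] removed those hypotheses, and their theorem is the case $\lambda=0$ of Theorem 1.1. The quantum phase diagram in statement 1 is essentially due to Borgs, Kotecký and Ueltschi [BKU] and to Datta, Fernández and Fröhlich [DFF]. We know of no earlier proof of the singularity for quantum systems at positive temperature.

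The obstacle is the sign problem. In [I1, FP] all large droplets contribute to a high derivative with the same sign, so a single droplet gives a lower bound. Quantum contours have complex weights and might cancel. We deal with this in two ways.

The first works in every dimension. We build a positive contour model at moderately low temperature, and carry the resulting lower bound to lower temperatures by potential theory.

The second works in the plane and uses no contours. It rests on Stahl's proof of the Bessis–Moussa–Villani conjecture [St].

**Theorem 1.2.** *Let $A$ and $M$ be self-adjoint, translation invariant, finite range interactions on $\mathbb Z^2$. Put $Z_L(u)=\operatorname{Tr}e^{-A+uM}$ on the torus of side $L$, and $p(u)=\lim L^{-2}\log Z_L(u)$. Suppose that $p'(0^-)<p'(0^+)$. Suppose also that there are $0<y_1<y_2$ and $c,q_0>0$ such that, for infinitely many $L$,*
$$\big|Z_L(u)e^{-L^2p(u)}-q_0\big|\le e^{-cL}\qquad(y_1\le uL\le y_2). \tag{1.2}$$
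*Then the restriction of $p$ to $u>0$ has no analytic continuation to a neighbourhood of $0$. If moreover $|p^{(k)}(u)|\le C^kk!^2$ for small $u>0$ and all $k\ge1$, then $\limsup_k(|p^{(k)}(0^+)|/k!^2)^{1/k}>0$.*

Here $A$ and $M$ need not commute, and the temperature and the number of phases are arbitrary. Condition (1.2) is the usual form of finite-size scaling at a first order transition [BK].

The remainder of this section sets up the contours, along the lines of [BKU]. We write $a=(d-1)/d$ and use the supremum distance. The constants $C,c>0$ may change from line to line.

After grouping sites into blocks, $\mathcal H_i=\sum_xU_{i,x}$ and $\mathcal T=\sum_xT_x$ are translation invariant, the local terms act on $W(x)=\{y:|y-x|\le1\}$, and the $\psi_q$ are constant. We normalize
$$U_{0,x}(\psi_q)=0,\qquad U_{1,x}(\psi_2)=0,\qquad U_{1,x}(\psi_1)=-\Delta<0.$$
Let $\partial\sigma$ be the set of $x$ such that $\sigma$ agrees with neither ground state on $W(x)$. The Peierls condition says that $\mathcal H_0(\sigma)\ge\rho|\partial\sigma|$ for every finite perturbation $\sigma$ of a ground state, with $\rho>0$.

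Write $\beta=nt$ with $n\in\mathbb N$, and $z=t\Delta\mu$. The Dyson series expresses the partition function as an integral over *histories*. A history is a periodic path $s\in[0,n]\mapsto\sigma(s)$ with finitely many *events* $(x_i,s_i)$. Spins change only at the times $s_i$, and only in $W(x_i)$. The weight is
$$\exp\Big[-\int_0^n\sum_x\big(tU_{0,x}+z\Delta^{-1}U_{1,x}\big)(\sigma(s))\,ds\Big]\prod_i\langle\sigma(s_i^+)|-t\lambda T_{x_i}|\sigma(s_i^-)\rangle\,ds_i .$$

A cell $(x,j)\in\mathbb Z^d\times\mathbb Z_n$ is *$q$-correct* if, during $[j,j+1]$, no event is located in $W(x)$ and $\sigma(s)=\psi_q$ on $W(x)$. It contributes the factor $e^{e_q}$, where $e_1=z$ and $e_2=0$. Cells at distance one are *adjacent*.

A *contour* $\gamma$ is a component of the set of incorrect cells, together with the labels $q$ carried by the components of its complement. We use the following terms.

- $|\gamma|$ is its number of cells, and its *type* is the label of the unbounded component.
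- $\operatorname{Int}_m\gamma$ is the union of the bounded components with label $m$. The *hull* is the union of $\gamma$ and both interiors.
- $v(\gamma)$ is the total volume of the interiors.
- $V(\gamma)=|\operatorname{Int}_m\gamma|$, where $m$ is different from the type.

The isoperimetric inequality, applied in each time slice, gives
$$v(\gamma)^a\le C|\gamma|,\qquad|\partial\operatorname{Int}_m\gamma|\le C|\gamma| . \tag{1.3}$$
At most $C^s$ contours of size $s$ have a given cell in their hull.

The *activity* $\zeta(\gamma)$ is the integral, over the histories whose only contour is $\gamma$, of the factors belonging to the cells of $\gamma$. If such a history has $m$ events, then $\int|\partial\sigma(s)|\,ds\ge|\gamma|-5^dm$. Summing over spins and events gives, for complex $t$ with $\operatorname{Re}t>0$ and for $|z|\le2$,
$$|\zeta(\gamma)|\le\exp\big[-|\gamma|\big(\rho\operatorname{Re}t-C-C|t\lambda|e^{5^d\rho\operatorname{Re}t}\big)\big].$$
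Given $\tau$, we can thus choose $t_*$ large and then $\lambda_0$ small so that, for all $n$,
$$|\zeta(\gamma)|\le e^{-\tau|\gamma|}\qquad(|z|\le2), \tag{1.4}$$
whenever $t\in\Omega=\{t_*-1<\operatorname{Re}t<3t_*+1,\ |\operatorname{Im}t|<1\}$. We set $\beta_0=t_*$.

By a *contour model* we mean any translation invariant family of activities which are analytic in $z$ and satisfy (1.4). Let $Z_q(\Lambda)$ be the sum over families of non-adjacent contours with matching labels and exterior label $q$. The hulls are required to lie in $\Lambda$, and the contours must not be adjacent to $\Lambda^c$. For a box, $Z_q(\Lambda)$ is a trace with frozen boundary spins, so $f=-\lim(t|\Lambda|)^{-1}\log Z_q(\Lambda)$.

As usual, $Z_q(\Lambda)=e^{e_q|\Lambda|}\Theta_q(\Lambda)$. Here $\Theta_q$ is the partition function of non-adjacent contours of type $q$, with weights
$$w(\gamma)=\zeta(\gamma)\,e^{-e_q|\gamma|}\,\frac{Z_m(\operatorname{Int}_m\gamma)}{Z_q(\operatorname{Int}_m\gamma)},\qquad m\ne q .$$

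Put $B_d=e(ae)^{-1/a}$. Since $\log B_d=(a-1-\log a)/a>0$, we can fix $\theta<1$ with
$$\theta^3>a,\qquad B_d\,\theta^4>1. \tag{1.5}$$
Next we fix a small $\varepsilon>0$, depending on $d$ and $\theta$, and finally a large $\tau$. Let $\tau_1=(1-\theta)\tau/8$. A contour is *stable* if $|w(\gamma)|\le e^{-\tau_1|\gamma|}$. It is *strongly stable* if $w'=\partial_zw$ obeys this bound too. We use the cluster expansion [KP] in the following form.

**Lemma 1.1.** *There is $\delta=\delta(\tau)$, tending to $0$ as $\tau\to\infty$, such that the following holds for stable, translation invariant weights.*

- *$\log\Theta(\Lambda)$ is an absolutely convergent sum over clusters. Those of total size at least $s$ whose hulls contain a given cell contribute at most $\delta^s$ in absolute value.*
- *The pressure $g=\lim|\Lambda|^{-1}\log\Theta(\Lambda)$ satisfies $|g|\le\delta$ and $\big|\log\Theta(\Lambda)-g|\Lambda|\big|\le\delta|\partial\Lambda|$.*
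- *Deleting the contours that touch a set $Y$ changes $\log\Theta(\Lambda)$ by at most $\delta|Y|$.*

*For strongly stable weights the same bounds hold for the $z$-derivatives, and $|\partial_z\log\Theta(\Lambda)|\le\delta|\Lambda|$.*

## 2. Proof of Theorems 1.1 and 1.2

Subsection 2.1 constructs the coexistence point for complex temperatures and gives the upper bound in (1.1). Subsection 2.2 gives the lower bound for positive contour models. Subsection 2.3 propagates it in the temperature. The last two subsections prove Theorem 1.2 and deduce that $E$ is empty for $d=2$. The two phases play symmetric roles, so we treat only the side $\mu<\mu^*$.

### 2.1. The phase diagram for complex field and temperature

The induction below is adapted from [FP], and part B uses Zahradník's method [Z]. Let $g_q^j$ be the pressure of the contours of type $q$ with $v\le j$. Put
$$F_j=z+g_1^j-g_2^j,\qquad r_j=\tfrac14j^{-1/d}.$$
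Let $l(j)$ be the least size of a contour with $v\ge j$. By (1.3), $l(j)\ge\max(1,cj^a)$.

**Proposition 2.1.** *There is an analytic function $z^*(t)$ on $\Omega$, with $|z^*|\le2\delta$, such that the following holds with $h=z-z^*$.*

*A) For $|h|\le r_j$, all contours with $v\le j$ are strongly stable and $|F_j'-1|\le2\delta$. At $h=0$ we have $z^*+g_1=g_2$ and $|F_j|\le2\delta^{l(j+1)}$.*

*B) All contours of type 2 are stable if $|h|\le\frac18$ and $\operatorname{Re}h\le-|h|/4$. They are strongly stable if $|h|\le\frac1{10}$ and $\operatorname{Re}h\le-|h|/2$. The same holds for type 1, with $-h$ in place of $h$.*

*Proof.* A. We construct nested discs $D_j$ on which the contours with $v\le j$ are strongly stable, together with zeros $\hat z_j$ of $F_j$. On $D_0=\{|z|<1\}$ the contours with $v=0$ are strongly stable, and $F_0$ has a zero with $|\hat z_0|\le2\delta$.

For $j\ge1$ let $D_j=\{|z-\hat z_{j-1}|<2r_j\}$. On $D_j$ we have $|F_{j-1}|\le j^{-1/d}$. If $v(\gamma)=j$, the contours inside $\gamma$ have $v<j$. Lemma 1.1 and (1.3) then give
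$$|w(\gamma)|\le e^{-(\tau-C)|\gamma|+j^a}\le e^{-(\tau-C')|\gamma|}.$$
The logarithmic derivative of the ratio of partition functions is at most $2j$, and $\zeta'$ is controlled by Cauchy's formula. So $\gamma$ is strongly stable.

It follows that $|F_j'-1|\le2\delta$ and $|F_j-F_{j-1}|\le2\delta^{l(j)}$ on $D_j$. By Rouché's theorem $F_j$ has a unique zero $\hat z_j$ there, with $|\hat z_j-\hat z_{j-1}|\le4\delta^{l(j)}$. It depends analytically on $t$. For small $\delta$,
$$4\delta^{l(j)}<2r_j-2r_{j+1},\qquad\sum_{i\ge j}4\delta^{l(i)}<r_j .$$
So the discs are nested, $\hat z_j$ converges uniformly to a limit $z^*$, and $\{|h|\le r_j\}\subset D_j$. At $z^*$ all contours are stable and $F_j(z^*)\to0$. The remaining claims of A follow from Lemma 1.1.

B. Choose $j$ with $r_{j+1}<|h|\le r_j$. Suppose that the contours of type 2 with $v<i$ are stable, where $i>j$, and put $G=\operatorname{Re}g_2^{i-1}$. By A,
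$$\operatorname{Re}(z+g_1^j)\le G-\alpha,\qquad\alpha=r_{j+1}/5 .$$
We claim that
$$|Z_q(\Lambda)|\le e^{G|\Lambda|+\delta|\partial\Lambda|}\qquad(|\Lambda|\le i,\ q=1,2). \tag{2.1}$$
For $q=2$ this is Lemma 1.1, which also gives the matching lower bound.

For $q=1$ we use induction on $|\Lambda|$. Fix the external contours $\gamma_1,\gamma_2,\dots$ that have $v>j$, and let $\Lambda'$ be the complement of their hulls. Apply Lemma 1.1 in $\Lambda'$ and the induction hypothesis in the interiors. This gives
$$|Z_1(\Lambda)|\le e^{G|\Lambda|+\delta|\partial\Lambda|}\sum_{\{\gamma_k\}}e^{-\alpha|\Lambda'|}\prod_ke^{-(\tau-C)|\gamma_k|}.$$
The sum runs over tilings of $\Lambda$ by single cells and hulls. Build a tiling by always covering the first free cell. The available choices have total weight at most $e^{-\alpha}+\delta^{l(j+1)}\le1$. Hence the sum is at most one, which proves (2.1).

Consequently $|w(\gamma)|\le e^{-(\tau-C)|\gamma|}$ for contours of type 2 with $v=i$, and the induction on $i$ continues. Finally, each point of the smaller sector is the centre of a disc of radius $cr_i$ on which this bound holds, by A or by what was just shown. Cauchy's formula gives strong stability. ∎

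The increment $g_2^j-g_2^{j-1}$ is analytic and bounded by $\delta^{l(j)}$ on the union of the disc $|h|\le r_j$ and the sector in B. Let $b_k(t)$ be the sum of the $k$-th Taylor coefficients at $h=0$ of $g_2^0$ and of these increments. Then $b_k$ is analytic on $\Omega$, and
$$|b_k(t)|\le4^k+\sum_{j\ge1}\delta^{l(j)}r_j^{-k}\le C^kk!^{\frac1{d-1}}\qquad(k\ge1). \tag{2.2}$$

Now let $t$ be real. Time reversal conjugates the activities, so the $F_j$ are real on the real axis and $z^*$ is real. For $-\frac1{10}\le h\le0$ we have $f=-g_2/t$, which is analytic for $h<0$. Cauchy's formula on discs of radius $cr_j$ shows that the series of increments can be differentiated termwise up to $h=0$. It gives, for $k\ge1$,
$$|\partial_h^kg_2|\le C^kk!^{\frac d{d-1}}\quad(-\tfrac1{10}\le h\le0),\qquad f_-^{(k)}=-t^{-1}(t\Delta)^kk!\,b_k(t). \tag{2.3}$$
For $h\ge0$ we have $f=-(z+g_1)/t$. By A, the first derivative jumps at $h=0$.

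Take $U_0=\{|\mu|<1/(60\Delta t_*)\}$ and $\mu^*=z^*/(t\Delta)$. The intervals $I_n=[nt_*,3nt_*]$ cover $[\beta_0,\infty)$. The definitions of $\mu^*$ agree where these intervals overlap, because $\mu^*$ is the only kink of $f$ in $U_0$. This proves statement 1 and the upper bound in (1.1).

### 2.2. Lower bounds on the derivatives for positive contour models

Put $C_1=2+\|U_{1,x}\|/\Delta$. A contour model is *positive* if it has the following two properties.

- Each activity has the form $\zeta(\gamma)=\int e^{\varphi_\omega(h)}m_\gamma(d\omega)$ with a positive measure $m_\gamma$. The function $\varphi_\omega$ is analytic for $|h|\le\frac12$ and real on the real axis, with $\varphi_\omega(0)=0$ and $|\varphi_\omega'|\le C_1|\gamma|$.
- For some $C'$ there are contours of each type, with arbitrarily large $V$, such that $\zeta(\gamma)\ge e^{-C'V^a}$ at $h=0$.

**Lemma 2.1.** *There is $C_2$ with the following property. If $\beta\ge t_*$, and either $\lambda\mathcal T$ is stoquastic or $|\lambda|\le e^{-C_2\beta}$, then $f$ is, up to an additive constant, the free energy of a positive contour model.*

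*Proof.* In the stoquastic case, subtract $\|\lambda T_x\|$ from $\lambda T_x$. All histories then have non-negative weight, and we take them as the $\omega$. In both cases the second property will be supplied by a cube of one ground state inside the other, with no events.

In the other case take $n=1$ and $t=\beta$, and let $\mathcal H^{cl}=\mathcal H_0+\mu\mathcal H_1$. Write $e^{-\beta\mathcal H^{cl}(\sigma)}\vartheta(Q,\sigma)$ for the total weight of the histories that start at $\sigma$ and whose events occupy exactly the sites of $Q$. The function $\vartheta$ has these properties:

- it depends only on the spins within distance 3 of $Q$;
- it factorizes over parts of $Q$ at mutual distance greater than 4;
- it is real for real $z$, by time reversal;
- $|\vartheta(Q,\sigma)|\le(e^{C\beta}|\lambda|)^{|Q|}$ for $|z|\le2$.

We hide its sign by covering $Q$ with a random set. Let $p_0=e^{-7^d\rho\beta}$. In a box of $N$ sites, the binomial formula gives
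$$\sum_Q\vartheta(Q,\sigma)=(1-p_0)^N\sum_P\Big(\frac{p_0}{1-p_0}\Big)^{|P|}\Xi(P,\sigma),\qquad\Xi(P,\sigma)=\sum_{Q\subset P}p_0^{-|Q|}\vartheta(Q,\sigma).$$
Now $\Xi$ is a polymer partition function, and its activities are as small as we like when $C_2$ is large. So $\Xi=e^\xi$, where $\xi$ is analytic in $z$ and real for real $z$. It satisfies $|\xi|\le|P|$ for $|z|\le2$, and hence $|\xi'|\le|P|$ for $|z|\le1$.

For a pair $\omega=(\sigma,P)$, call a site incorrect if it lies in $\partial\sigma$ or within distance 3 of $P$. The weight of $\omega$ is positive for real $z$ and factorizes over the resulting contours. For a single contour $|\partial\sigma|\ge|\gamma|-7^d|P|$. By the choice of $p_0$, the activity is therefore at most $e^{-(\rho\beta-C)|\gamma|}$. This is (1.4). ∎

The next proposition is the argument of [I1, FP], recast for abstract contour models.

**Proposition 2.2.** *For a positive contour model, $\limsup_k\big(|b_k|/k!^{1/(d-1)}\big)^{1/k}>0$.*

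*Proof.* Unless stated otherwise, contours have type 2. Write $w(\gamma)=e^{-\kappa(\gamma)}$ at $h=0$. There the two pressures coincide, so $\kappa(\gamma)=-\log\zeta(\gamma)+O(\delta|\gamma|)$, and $\kappa(\gamma)\ge\tau|\gamma|/2$. By (1.3) and positivity,
$$\chi=\liminf_{V(\gamma)\to\infty}\kappa(\gamma)/V(\gamma)^a\in(0,\infty).$$
Put $R_J=\theta\chi J^{-1/d}$.

*A. For large $J$ and $|h|\le R_J$, all contours with $V\le J$ are strongly stable.*

Let $\langle\cdot\rangle$ be the probability measure defined by $Z_1(U)$ at $h=0$, and let $Y$ be the total size of the contours. Then
$$|Z_1(U;h)|\le Z_1(U;0)\,e^{(\operatorname{Re}h)_+|U|}\,\langle e^{C_1|h|Y}\rangle .$$
Bound $Z_1(U;0)$ from below by the empty family. With (1.4) and $|z^*|\le2\delta$ this gives $\langle e^Y\rangle\le e^{5\delta|U|}$. By Jensen's inequality, $\langle e^{C_1|h|Y}\rangle\le e^{5C_1\delta|h||U|}$. The derivative of $Z_1$ obeys the same bound multiplied by $C|U|$.

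We now use induction on $V$, with $U=\operatorname{Int}_1\gamma$. The contours in $U$ have smaller $V$, so $|\partial_h\log Z_2(U)|\le\delta V$. For small $\delta$ we obtain
$$\Big|\frac{Z_1(U;h)}{Z_2(U;h)}\Big|\le\frac{Z_1(U;0)}{Z_2(U;0)}\,e^{V((\operatorname{Re}h)_++\varepsilon|h|)}. \tag{2.4}$$
For large $J$, the definition of $\chi$ gives $R_JV\le\theta(1+\varepsilon)\kappa(\gamma)$ whenever $V\le J$. Also $C_1R_J|\gamma|\le\varepsilon\kappa(\gamma)$. Hence
$$|w(\gamma)|\le e^{-(1-\theta)\kappa(\gamma)/2}\le e^{-2\tau_1|\gamma|}.$$
The bound on $w'$ is larger by a factor $C(V+|\gamma|)$, which is absorbed by $e^{-\tau_1|\gamma|}$.

*B. Decomposition of $b_k$.*

Let $\hat g^j$ be the pressure of the contours with $V\le j$. Multiply the weights of those with $V=j$ by $s\in[0,1]$ and differentiate in $s$. This gives
$$\hat g^j-\hat g^{j-1}=\sum_{\gamma\ni0,\ V(\gamma)=j}\frac1{|\gamma|}\int_0^1w(\gamma)\,e^{\xi_{\gamma,s}}\,ds .$$
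Here $\xi_{\gamma,s}$ is the change of $\log\Theta$ caused by deleting the contours that touch $\gamma$. It is real on the real axis, and $|\xi|,|\xi'|\le\delta|\gamma|$ for $|h|\le R_j$.

A cluster of size $s$ is analytic for $|h|\le c/s$. So $b_k$ is an absolutely convergent sum over clusters, and we may regroup it according to $V$. Write $[\cdot]_k$ for the $k$-th Taylor coefficient. For large $k$ define $J$ by $k=\theta^3\chi J^a$, and put $\Pi_k=(k^{1/(d-1)}\chi^{-1/a})^k$. By Cauchy's formula,
$$\big|[\hat g^{\lfloor J\rfloor}]_k\big|\le R_J^{-k}\le\theta^{-4k}\,\Pi_k . \tag{2.5}$$

Call a contour with $V>J$ *thin* if $(C_1+1)|\gamma|\le\varepsilon V$. The other contours with $V>J$ contribute at most $\sum_{j>J}R_j^{-k}e^{-cj}$. This tends to zero, since $k=O(J^a)$.

*C. Thin contours contribute positively.*

Fix a thin $\gamma$, $s$ and $\omega$, and put $\phi=e^{\varphi_\omega+\xi_{\gamma,s}}Z_1(U)/Z_2(U)$. By (2.4),
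$$|\phi(h)|\le\phi(0)\,e^{V((\operatorname{Re}h)_++2\varepsilon|h|)}\qquad(|h|\le R_V).$$
In the sector $\operatorname{Re}h\ge|h|/2$, $|h|\le R_V$, the contours of type 1 are strongly stable as well, by Proposition 2.1B. There $\phi=\phi(0)e^{V\psi}$, where $\psi$ is real on the real axis, $\psi(0)=0$ and $|\psi'-1|\le2\varepsilon$.

Since $V>J$, we have $k/V\le\theta^2R_V$. So the equation $Vr\psi'(r)=k$ has a solution $r\in(0,\theta R_V]$. For $|\alpha|\le\pi/4$ put
$$\Psi(\alpha)=V\big(\psi(re^{i\alpha})-\psi(r)\big)-ik\alpha .$$
Then $\Psi(0)=\Psi'(0)=0$ and $\Psi''(0)$ is real. Cauchy's estimates for $\psi'-1$ give
$$\Psi''(\alpha)=-ke^{i\alpha}(1+O(\varepsilon)),\qquad\Psi'''(\alpha)=O(k),$$
with constants depending only on $\theta$. Thus $\operatorname{Re}\Psi\le-k\alpha^2/4$. By Laplace's method, the integral of $e^\Psi$ over this arc is at least $ck^{-1/2}$, uniformly for large $k$.

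On the rest of the circle, $|\phi|/\phi(r)\le\exp[Vr(2^{-1/2}-1+4\varepsilon)]\le e^{-k/4}$. Therefore
$$[\phi]_k\ge ck^{-1/2}\phi(r)\,r^{-k}\ge\phi(0)\,(eV/k)^ke^{-8\varepsilon k}>0 . \tag{2.6}$$

*D. One large droplet.*

Take $\gamma$ with $V$ large and $\kappa(\gamma)\le(1+\varepsilon)\chi V^a$, and set $k=\lfloor a\chi V^a\rfloor$. By (1.5) we have $V>J$. Since $|\gamma|=O(V^a)$, the contour is thin. By (2.6) its translates contribute at least
$$n^{-1}e^{-\kappa(\gamma)-\delta|\gamma|}(eV/k)^ke^{-8\varepsilon k}\ge(B_de^{-13\varepsilon})^k\,\Pi_k .$$
The other thin contours only add to this. By (1.5) it dominates (2.5) when $\varepsilon$ is small. Hence $b_k\ge c^kk^{k/(d-1)}$ for infinitely many $k$. ∎

### 2.3. Continuation of the lower bounds in the temperature

Let $E$ be the set of $\beta\ge\beta_0$ at which the lower bound in (1.1) fails for one of the two signs. This set is defined by $f$ alone, not by a contour representation. Lemma 2.1, Proposition 2.2 and (2.3) prove statement 3, except for the case $d=2$. We decrease $\lambda_0$ so that $\lambda_0\le e^{-3C_2t_*}$. Then $E\cap I_1=\emptyset$.

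Return to the space-time contour model with a fixed $n$, and put
$$s_k(t)=\frac1k\log\frac{|b_k(t)|}{k!^{1/(d-1)}},\qquad s=\limsup_ks_k .$$
By (2.2) the $s_k$ are subharmonic on $\Omega$ and uniformly bounded above. We use two facts of potential theory [R, §§3.4–3.5]. First, the upper semicontinuous regularization $s^*$ is subharmonic or identically $-\infty$, and $s=s^*$ outside a set of zero capacity. Second, a subharmonic function that is not identically $-\infty$ takes this value only on a set of zero capacity.

So if $s$ is finite at one point of $\Omega$, it is finite outside a set of zero capacity. By (2.3), if $I_n$ contains one point outside $E$, then $E\cap I_n$ has zero capacity. The overlap $I_n\cap I_{n+1}$ is a non-degenerate interval, so it then contains a point outside $E$ too. By induction from $n=1$, the whole set $E$ has zero capacity. This proves statement 2.

An analytic continuation in $(\mu,\beta)$ would force $E$ to contain an interval. This proves statement 4.

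### 2.4. The weight of a droplet in a quantum Gibbs state

We now work under the hypotheses of Theorem 1.2, with $L$ in the sequence for which (1.2) holds. Subtracting constants from $A$ and $M$, we arrange that
$$p(0)=p'(0^+)=0,\qquad p'(0^-)=-m_*<0.$$
Put $N=L^2$, $u_L=(y_1+y_2)/(2L)$ and $A'=A-u_LM$.

Stahl's theorem [St] states that, for Hermitian matrices $A'$ and $M$, the function $u\mapsto\operatorname{Tr}e^{-A'+uM}$ is the Laplace transform of a positive measure of compact support. So there is a probability measure $\nu_L$ with
$$Z_L(u_L+u)=Z_L(u_L)\int e^{ux}\,\nu_L(dx).$$
When $A$ and $M$ do not commute, $\nu_L$ is not the spectral distribution of $M$. The next lemma makes it accessible to the variational principle. The conjugation in its proof is in the spirit of [KT].

**Lemma 2.2.** *Let $x_0\in\mathbb R$, $X=M-x_0$ and $\mathcal K=A'+X^2/2D$. If $D/N$ is large, then, uniformly in $x_0$,*
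$$Z_L(u_L)\int e^{-(x-x_0)^2/2D}\,\nu_L(dx)=\big(1+O(N/D)\big)\operatorname{Tr}e^{-\mathcal K}.$$

*Proof.* The Dyson series for $\operatorname{Tr}e^{-\mathcal K}$, in an eigenbasis of $X$, defines a finite complex measure $\langle\cdot\rangle$ on periodic paths $s\in[0,1]\mapsto x_s\in\operatorname{spec}X$. Denote time averages by a bar. The Feynman–Kac formula gives
$$\operatorname{Tr}e^{-A'+iyX}=\big\langle\exp\big(\overline{x^2}/2D+iy\bar x\big)\big\rangle .$$
Average over a centred Gaussian $y$ of variance $1/D$. The left side of the lemma is then equal to
$$\Big\langle\exp\Big[\frac1{4D}\iint(x_s-x_{s'})^2\,ds\,ds'\Big]\Big\rangle .$$
Expanding the exponential, we see that it suffices to prove, for all choices of the times,
$$\Big|\Big\langle\prod_{i=1}^{2j}(x_{s_i}-x_{s_i'})\Big\rangle\Big|\le(CNj)^j\operatorname{Tr}e^{-\mathcal K}. \tag{2.7}$$

For $j\ge cN$ this follows from Hölder's inequality for traces and $\|M\|\le CN$.

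For $j<cN$, put $\mathcal K(\Phi)=e^{\Phi X}\mathcal Ke^{-\Phi X}$. For complex $\xi_i$,
$$\Big\langle\exp\sum_i\xi_i(x_{s_i}-x_{s_i'})\Big\rangle=\operatorname{Tr}\prod_le^{-t_l\mathcal K(\Phi_l)},$$
where $t_l\ge0$, $\sum_lt_l=1$ and $|\Phi_l|\le\Phi_0:=\sum_i|\xi_i|$. The imaginary part of $\Phi_l$ only produces a unitary conjugation.

For real $\Phi$, the Hermitian part of $\mathcal K(\Phi)$ is
$$\mathcal K+\sum_{i\ge1}\frac{\Phi^{2i}}{(2i)!}\operatorname{ad}_M^{2i}(A).$$
Since the interactions have finite range, $\|\operatorname{ad}_M^i(A)\|\le NC^ii!$. So for small $\Phi$ this Hermitian part differs from $\mathcal K$ by at most $CN\Phi^2$ in norm.

For any matrix $T$ with Hermitian part $\operatorname{Re}T$, one has $\|e^T\|\le\|e^{\operatorname{Re}T}\|$ in every Schatten norm [Bh, Theorem IX.3.1]. By Hölder's inequality, the trace above is therefore at most $e^{CN\Phi_0^2}\operatorname{Tr}e^{-\mathcal K}$ in modulus. Cauchy's formula on the circles $|\xi_i|=(2j)^{-1}\sqrt{j/N}$ gives (2.7). ∎

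**Proposition 2.3.** *There is $C_3$ such that, for every $\eta\in(0,\frac12)$ and with $\ell=\lfloor\eta L\rfloor$,*
$$\nu_L\big(x\le-m_*\ell^2/2\big)\ge e^{-C_3\ell}\qquad\text{for infinitely many }L.$$

*Proof.* Let $\varrho$ be the Gibbs state of $A'$ on the torus, and let $B$ be a square of side $\ell$. Write $A_B$ and $M_B$ for the sums of the terms supported in $B$, and put $\|O\|_\omega=\omega(O^2)^{1/2}$.

We recall three standard facts about the translation invariant equilibrium states at $u=0$ [Is].

- Their densities of $M$ fill the interval $[-m_*,0]$.
- Their ergodic components are again equilibrium states.
- Every limit point of $\varrho$ as $L\to\infty$ is such a state, because $u_L\to0$.

If the density is an endpoint of the interval, then almost all ergodic components share it. By the mean ergodic theorem, $M_B/\ell^2$ then converges to that density in mean square.

Choose an equilibrium state $\omega$ of density $-m_*$. Then $\|M_B+m_*\ell^2\|_\omega=o(\ell^2)$.

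By (1.2), $\log Z_L=o(L)$ on $[y_1/L,y_2/L]$. By convexity $\varrho(M)=o(L^2)$. Pass to a subsequence along which $\varrho$ converges; the limit has density $0$. Write $M_B$ and $M$ as averages over translates of a large fixed square. The triangle inequality then gives
$$\|M_B\|_\varrho+\|M\|_\varrho=o(\ell^2).$$

Consider the trial state $\varrho'=\varrho_{B^c}\otimes\omega_B$, and let $x_0=-m_*\ell^2$. The preceding estimates give $\varrho'(X^2)=o(\ell^4)$. Subadditivity of the entropy $S$ gives $S(\varrho')\ge S(\varrho)-S(\varrho_B)+S(\omega_B)$. Since $u_L\|M_B\|\le C\ell$,
$$S(\varrho')-\varrho'(A')\ge\log Z_L(u_L)-\big[S(\varrho_B)-\varrho(A_B)\big]+\big[S(\omega_B)-\omega(A_B)\big]-C\ell .$$
The first bracket is at most $\log\operatorname{Tr}e^{-A_B}\le C\ell$, because $p(0)=0$. The second is at least $-C\ell$, because $\omega$ is an equilibrium state and $S(\omega_B)/\ell^2$ is at least its entropy density.

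Take $D=c_0\ell^3$. Then $\varrho'(X^2)/2D=o(\ell)$ and $N/D\to0$. The Gibbs variational principle and Lemma 2.2 yield
$$\int e^{-(x-x_0)^2/2D}\,\nu_L(dx)\ge e^{-C\ell}$$
for large $L$, with $C$ independent of $\eta$ and $c_0$. The region $x>x_0/2$ contributes at most $e^{-m_*^2\ell/8c_0}$. This is negligible when $c_0$ is small. ∎

### 2.5. Lower bounds on the derivatives in the plane

*Proof of Theorem 1.2.* Suppose that one of the two conclusions fails. We first show that there is $c_1>0$ with the following property. For every $K\ge y_2$ and all large $L$ there is a function $P_L$, analytic on $|u-u_L|\le K/L$, such that
$$|L^2P_L|\le C_K\ \text{ on this disc},\qquad|p-P_L|\le e^{-c_1L}\ \text{ on }[y_1/L,y_2/L]. \tag{2.8}$$

If $p$ has an analytic continuation, take it as $P_L$. It is $O(|u|^2)$ by our normalization.

In the other case, let $P_L$ be the Taylor polynomial of $p$ at $0^+$ of degree $\lfloor\eta_1L\rfloor$. For a small fixed $\eta_1$, the bound $C^kk!^2$ makes the remainder exponentially small in $L$. By assumption, for every $\eta_2>0$ the $j$-th coefficient is at most $C(\eta_2)(\eta_2j)^j$. With $\eta_2=1/(4K\eta_1)$ we get, for $|u|\le2K/L$,
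$$|P_L(u)|\le C_KL^{-2}\sum_{j\ge2}j^22^{-j}.$$
This proves (2.8).

Now put $y_0=(y_2-y_1)/2$ and
$$G_L(y)=Z_L(u_L+y/L)\,e^{-L^2P_L(u_L+y/L)}-q_0 .$$
Since $|Z_L(u)|\le Z_L(\operatorname{Re}u)$, the function $G_L$ is bounded on $|y|\le y_0$, uniformly in $L$. On the real diameter, (1.2) and (2.8) give $|G_L|\le e^{-2c_2L}$ for large $L$, with $c_2$ independent of $K$. In each half-disc, the diameter has harmonic measure at least $\frac12$ at the points with $|y|\le y_0/3$. The two-constants theorem gives $|G_L|\le C_Ke^{-c_2L}$ at these points.

Write $Z_L=q_0e^{L^2P_L}+G_Le^{L^2P_L}$, and note that $Z_L(u_L)\ge1/C_K$. Apply Cauchy's formula in $y$ to the two terms, with radii $K$ and $y_0/3$. For every $k$,
$$\Big|\int(x/L)^k\,\nu_L(dx)\Big|\le C_K\,k!\,\big(K^{-k}+e^{-c_2L}(3/y_0)^k\big).$$

Let $k$ be the largest even integer not exceeding $\ell^2/L$. Because $\nu_L$ is positive, Proposition 2.3 bounds the same moment from below by $k!\,(m_*/2)^ke^{-C_3\ell}$. Take logarithms, divide by $L$ and let $L\to\infty$:
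$$\eta^2\log(m_*/2)-C_3\eta\le\max\big\{-\eta^2\log K,\ -c_2+\eta^2\log(3/y_0)\big\}.$$
For small $\eta$ the left side exceeds the second entry. For large $K$ it then also exceeds the first. This is a contradiction. ∎

*End of the proof of Theorem 1.1.* Let $d=2$ and $\beta=nt$ with $t\in[t_*,3t_*]$. We apply Theorem 1.2 with $A=\beta\mathcal H$ at $\mu=\mu^*$, $M=\beta\mathcal H_1$ and $u=\mu^*-\mu$. The bound on the derivatives is (2.3). It remains to check (1.2), which we do as in [BK].

Put $j=nL^2$ and take $-r_j\le h\le-r_j/2$. This is an interval of the form required in (1.2). Call a contour on the torus *small* if its spatial diameter is less than $L/3$. A small contour has $v\le j$, so it is stable by Proposition 2.1A. Clusters of size less than $L/4$ are the same on the torus as in infinite volume. So the histories with only small contours contribute
$$\sum_{q=1,2}\exp\big[nL^2(e_q+g_q^j)+O(e^{-cL})\big].$$
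We have $|g_2-g_2^j|\le e^{-cL}$ and $nL^2F_j\le-nL^2r_j/4\le-cL$. The sum therefore equals $e^{nL^2g_2}(1+O(e^{-cL}))$.

For the remaining histories, fix the union $\Gamma$ of the contours that are not small, together with the labels of its complement. By Lemma 1.1 and $F_j\le0$, the sum over the small contours is at most $C\exp(nL^2g_2+C|\Gamma|)$. The Peierls inequality also holds on the torus, as one sees by repeating a configuration periodically. So the estimate (1.4) applies to $\Gamma$. Relative to $e^{nL^2g_2}$, the sum over $\Gamma$ is at most
$$C\big(\exp(nL^2\delta^{L/3})-1\big)\le e^{-cL}.$$
Thus (1.2) holds with $q_0=1$, and $E$ is empty for $d=2$. ∎

**Remark 2.1.** The proof of Theorem 1.2 works because a droplet of side $\eta L$ has weight $e^{-C\eta L}$, which is above the finite-size error $e^{-cL}$. For $d\ge3$ its weight is of order $e^{-C(\eta L)^{d-1}}$, far below that error. This is why the argument does not remove $E$ in higher dimensions.
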